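# Fractional ground states on convex domains need not be unimodal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the first Dirichlet eigenfunction of $(-\Delta)^s$ on a thin ellipsoid has a non-convex superlevel set. This holds for every $s\in(0,1)$ in dimensions $n\ge3$, and for $s\ge1/2$ in the plane. It answers in the negative a question of Dyda and Kulczycki. Quasi-concavity fails even up to an arbitrary multiplicative constant. In contrast, we prove that the first eigenvalue satisfies the Brunn–Minkowski inequality on centrally symmetric convex sets, for all $n$ and $s$.

## 1. Introduction

Let $0<s<1$ and $\alpha=2s$, and write
$$Lu(z)=(-\Delta)^su(z)=c_n\,\mathrm{P.V.}\!\int_{\mathbb R^n}\frac{u(z)-u(z')}{|z-z'|^{n+\alpha}}\,dz' ,$$
where $c_n=C_{n,s}$ is the usual constant. For a bounded open convex set $D$, let $\lambda(D)$ be the minimum of
$$\mathcal E(u)=\frac{c_n}2\iint\frac{(u(z)-u(z'))^2}{|z-z'|^{n+\alpha}}\,dz\,dz'$$
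over functions that vanish outside $D$ and have $\|u\|_2=1$. The positive minimizer $\varphi_D$ is the *ground state*.

### Previous results

For the Laplacian, Brascamp and Lieb [BL] proved that $\varphi_D$ is log-concave and that $\lambda$ satisfies a Brunn–Minkowski inequality. Bañuelos, Kulczycki and Méndez-Hernández [BKM] asked whether log-concavity persists for $s<1$. Dyda and Kulczycki [DK, §1] asked whether the ground state of a bounded convex domain is "log-concave or at least unimodal".

We understand *unimodal* in Anderson's sense: all superlevel sets are convex. Equivalently, the function is quasi-concave, that is, unimodal on every line.

The best result so far is due to De Nitti, Fernández-Real, Grube and Prasad [DFGP]. They prove that $\varphi_D$ is concave on intervals and log-concave on balls, but not log-concave on the ellipsoids
$$E_\varepsilon=\{(x,y)\in\mathbb R\times\mathbb R^{n-1}:\ x^2+|y|^2/\varepsilon^2<1\}$$
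for small $\varepsilon$. Their obstruction is that the ground state has polynomial tails. This leaves unimodality open, because polynomial tails are compatible with convex level sets.

For the torsion problem $Lu=1$ the answer is positive. After work of Kulczycki [K] and Li and Shi [LS], Liu, Shi and Zhang [LSZ] proved that $u^{1/\alpha}$ is concave on every bounded convex domain.

Nonlocal Brunn–Minkowski inequalities are known for the 1-Riesz capacity [NR] and for fractional perimeters [LLS]. To my knowledge, none was known for $\lambda$ when $n\ge2$.

### New results

Define
$$q(D)=\inf\left\{\frac{\varphi_D((1-t)P_0+tP_1)}{\min\{\varphi_D(P_0),\varphi_D(P_1)\}}:\ P_0,P_1\in D,\ 0\le t\le 1\right\}.$$
Thus $\varphi_D$ is unimodal exactly when $q(D)=1$.

**Theorem A.** *Suppose that $n\ge3$ and $0<s<1$, or that $n=2$ and $\frac12\le s<1$. Then*
$$\lim_{\varepsilon\to0}q(E_\varepsilon)=0 .$$
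*In particular, for all small $\varepsilon$ the ground state of $E_\varepsilon$ has a non-convex superlevel set.*

Consequently no strictly increasing function of $\varphi_{E_\varepsilon}$ is concave. Moreover, there is no constant $M=M(n,s)$ such that every ground state of a convex domain lies between $u$ and $Mu$ for some quasi-concave $u$.

The other half of the Brascamp–Lieb theorem survives for symmetric sets.

**Theorem B.** *Let $n\ge1$ and $0<s<1$. Let $D_0,D_1\subset\mathbb R^n$ be nonempty bounded open convex sets, each centrally symmetric. Then, for $0\le t\le1$,*
$$\lambda\big((1-t)D_0+tD_1\big)^{-1/\alpha}\ \ge\ (1-t)\lambda(D_0)^{-1/\alpha}+t\lambda(D_1)^{-1/\alpha}.$$

Equality holds for homothetic sets.

Planar counterexamples to unimodality also exist for $s$ slightly below $1/2$ (Corollary 8). I do not settle unimodality in the plane for the remaining small $s$, nor Theorem B without symmetry. Theorem A concerns level sets and does not assert that there are several local maxima.

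### Method

The starting point is the dimension reduction of Chowdhury, Csató, Roy and Sk [CCRS]. They observe that a solution on a cross-section $\omega$ lifts to an exact solution on the cylinder $\mathbb R^m\times\omega$. Combining the lifted ground state with slowly varying product test functions, they prove that the cylinder and its cross-section have the same fractional Poincaré constant.

We lift nearly resonant solutions of $(L-\beta)w=1$ instead, and use their slowly varying multiples as barriers. These show that the ground state has a rapidly decaying core, which gives way abruptly to a slowly decaying tail. At a suitable height, the superlevel set fills almost the whole cross-section up to the crossover point and then continues as a long, narrower spike. Such a set is not convex.

Theorem B is proved independently in Section 6.

## 2. Tools

We use the following standard facts; see [B+], [CKS] and [RS].

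* The ground state is unique up to a factor, continuous on $\mathbb R^n$, and smooth and positive in $D$. It satisfies $P_t^D\varphi_D=e^{-\lambda(D)t}\varphi_D$, where $P^D_t$ is the Dirichlet semigroup. The kernel of $P_t^D$ increases with $D$. Bounded solutions of $(L-\beta)w=1$ are smooth in the interior.
* In the unit ball, the solution of $Lu=1$ with zero exterior values is a multiple of $(1-|z|^2)_+^s$. The ground state is comparable to it.
* The Poisson kernel of a ball of radius $r$, seen from its centre, is $c\,r^\alpha(|\zeta|^2-r^2)^{-s}|\zeta|^{-n}$ for $|\zeta|>r$.
* The Dirichlet heat kernel of a half-space $H$ satisfies [CKS, Theorem 1.1]
$$p_1^H(z,z')\le C\operatorname{dist}(z,\partial H)^s\,(1+|z-z'|)^{-n-\alpha}.\tag{1}$$

If $\Phi\ge0$ is bounded on $\mathbb R^n$ and smooth near $\overline D$, then
$$\int_D\varphi_D\,(L-\lambda(D))\Phi\le0,\qquad\text{with equality if }\Phi\in C_c^\infty(D).\tag{2}$$
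This is the sign of the "exterior defect" in [DFGP]. For $\Phi\in C_c^\infty(\mathbb R^n)$, it follows by differentiating at $t=0$ the inequality $\int\varphi_DP_t\Phi\ge e^{-\lambda(D)t}\int\varphi_D\Phi$, where $P_t$ is the free semigroup. For general $\Phi$, multiply by a cutoff equal to $1$ near $\overline D$. This can only increase $L\Phi$ in $D$.

**Lemma 1 (comparison).** *Let $U$ be bounded and open. Let $u,Z$ be bounded Borel functions on $\mathbb R^n$ that are continuous on $\overline U$ and $C^2$ in $U$. Assume that $Z\ge0$ on $\mathbb R^n$, that $Z>0$ on $\overline U$, and that $(L-\beta)Z>0$ in $U$. If $(L-\beta)u\ge0$ in $U$ and $u\ge0$ outside $U$, then $u\ge0$.*

*Proof.* Otherwise $t=\max_{\overline U}(-u/Z)>0$. The function $u+tZ$ is nonnegative on $\mathbb R^n$ and vanishes at a point of $U$. At that point $(L-\beta)(u+tZ)\le0$, a contradiction. ∎

From here to the end of the proof of Theorem A, we assume its hypothesis, which is equivalent to
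$$\gamma:=n-1+\alpha\ge2 .$$
Constants $c,C>0$, and those implicit in $\asymp$, depend only on $n$ and $s$ unless a parameter is displayed.

Write $z=(x,y)\in\mathbb R\times\mathbb R^{n-1}$. Let $L'$ be the fractional Laplacian in $y$, and let $B_h\subset\mathbb R^{n-1}$ be the centred ball of radius $h$. Let $\mu$ and $\psi$ be the first eigenvalue and ground state of $B_1$. Put
$$\vartheta(y)=(1-|y|^2)_+^s,\qquad 
\kappa(\rho)=\begin{cases}\rho^{-2},&\gamma>2,\\ \rho^{-2}\log\rho,&\gamma=2,\end{cases}\qquad(\rho\ge2).$$
The function $\kappa$ is decreasing, and $\kappa(\theta\rho)\le\theta^{-2}\kappa(\rho)$ if $\theta\le1$ and $\theta\rho\ge2$. In the plane, $\kappa$ is the scale of the spectral gap of long rectangles [DK], [Ch].

**Lemma 2 (lifting).** *Let $f\in C_b^2(\mathbb R)$. Let $w$ be bounded, zero outside $B_1$, and $C^2$ near $y$. Then*
$$L(fw)(x,y)=f(x)L'w(y)+\mathcal R(x,y),$$
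*where*
$$\mathcal R(x,y)=\frac12\int_{\mathbb R}\big(2f(x)-f(x+t)-f(x-t)\big)H_w(t,y)\,dt,\qquad
H_w(t,y)=c_n\int\frac{w(y')\,dy'}{(t^2+|y-y'|^2)^{\frac{n+\alpha}2}}.$$
*If $f$ vanishes near $x$, the first term is absent and $w$ need not be smooth. If $f(x)=f_0((x-x_0)/\rho)$ with $\rho\ge2$, then*
$$|\mathcal R|\le C\|f_0\|_{C^2}\|w\|_\infty\,\kappa(\rho).\tag{3}$$

*Proof.* Write
$$f(x)w(y)-f(x')w(y')=f(x)\big(w(y)-w(y')\big)+\big(f(x)-f(x')\big)w(y').$$
The first term gives $f(x)L'w(y)$, by the reduction formula of [CCRS]:
$$c_n\int_{\mathbb R}(t^2+b^2)^{-\frac{n+\alpha}2}dt=c_{n-1}\,b^{-(n-1+\alpha)}\qquad(b>0).$$
The second term gives $\mathcal R$ after symmetrizing in $t=x'-x$. Integration in $y'$ yields
$$|H_w(t,y)|\le C\|w\|_\infty\min\{|t|^{-1-\alpha},|t|^{-1-\gamma}\}.\tag{4}$$
The second difference of $f$ is at most $C\|f_0\|_{C^2}\min\{1,t^2/\rho^2\}$ in absolute value. This proves (3). ∎

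**Lemma 3 (cross-sections).** *Let $\frac12\le h<1$ and $0\le\beta<\mu h^{-\alpha}$. There is a continuous function $w_{h,\beta}$, smooth in $B_h$ and zero outside it, such that*
$$(L'-\beta)w_{h,\beta}=1\ \text{ in }B_h,\qquad w_{h,\beta}(y)\asymp\frac{\vartheta(y/h)}{\mu h^{-\alpha}-\beta}.$$

*Proof.* Let $G$ be the Green operator of $B_h$, and set $w_{h,\beta}=\sum_{j\ge0}\beta^jG^{j+1}1$. We have $G1\asymp\vartheta(\cdot/h)\asymp\psi(\cdot/h)$ and $G\psi(\cdot/h)=\mu^{-1}h^\alpha\psi(\cdot/h)$. Since $G$ preserves positivity, summing the geometric series gives uniform convergence and the estimate. ∎

## 3. The core

Since $q$ is invariant under dilations, we work with
$$\Omega=\varepsilon^{-1}E_\varepsilon=\{\varepsilon^2x^2+|y|^2<1\},$$
where $\varepsilon$ is small. Write $\lambda=\lambda(\Omega)$, and normalize the ground state $\varphi$ by $\int\varphi=1$. It is even in $x$.

Define the core length $\ell=\ell(\varepsilon)\ge2$ by
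$$\kappa(\ell)=(\varepsilon\ell)^2 .$$
For small $\varepsilon$ we have $\ell\ge\varepsilon^{-1/2}$, and hence $(\varepsilon\ell)^2=\kappa(\ell)\le\ell^{-1}\le\varepsilon^{1/2}$. Moreover,
$$\frac{\kappa(r)}{(\varepsilon r)^2}\le\Big(\frac\ell r\Big)^2\quad(r\ge\ell),\qquad\qquad \frac{\ell^{-\gamma}}{\kappa(\ell)}\to0\quad(\varepsilon\to0).\tag{5}$$

**Inner profiles.** Suppose $0<\varepsilon r\le\frac12$, and put $h=1-(\varepsilon r)^2$. Then $(-r,r)\times B_{\sqrt h}\subset\Omega$. Mollify $\psi(\cdot/h)$ at a scale smaller than $\min\{\sqrt h-h,\frac18\}$. By (2) for $B_h$, the resulting function $\chi_r\in C_c^\infty(B_{\sqrt h})$ satisfies $L'\chi_r\le\mu h^{-\alpha}\chi_r$ everywhere. Thus
$$0\le\chi_r\le C,\qquad \chi_r\ge c\ \text{ on }B_{1/4},\qquad L'\chi_r\le(\mu+C\varepsilon^2r^2)\chi_r .\tag{6}$$

We claim that
$$\mu\le\lambda\le\mu+C(\varepsilon\ell)^2 .\tag{7}$$
The lower bound follows from $\Omega\subset\mathbb R\times B_1$ and the equality of Poincaré constants in [CCRS, Theorem 1.2]. For the upper bound, fix a nonzero $0\le g\in C_c^\infty(-1,1)$ and let $\Phi=g(x/\ell)\chi_\ell(y)$. Lemma 2 and (6) give
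$$\mathcal E(\Phi)\le(\mu+C\varepsilon^2\ell^2)\|\Phi\|_2^2+C\kappa(\ell)\|\Phi\|_1 .$$
Since $\|\Phi\|_1\le C\ell\le C\|\Phi\|_2^2$, this proves (7).

**Outer profiles.** Suppose $K_0\ell\le r\le1/\varepsilon$, and now put $h^2=1-(\varepsilon r)^2/2$. If $K_0=K_0(n,s)$ is large, then (7) gives $\mu h^{-\alpha}-\lambda\asymp(\varepsilon r)^2$. Define $W_r=w_{h,\lambda}$.

On $\overline\Omega\cap\{|x|\ge r\}$ we have $1-|y|^2\ge(\varepsilon r)^2$, so $h^2-|y|^2\ge\frac12(1-|y|^2)>0$. Regard $W_r$ as a function on $\mathbb R^n$. By Lemmas 2 and 3, we have $0\le W_r\le C(\varepsilon r)^{-2}$ everywhere, and
$$(L-\lambda)W_r=1,\qquad W_r\asymp(\varepsilon r)^{-2}\vartheta>0\qquad\text{on }\overline\Omega\cap\{|x|\ge r\}.\tag{8}$$

Let $m(r)=\int_{\{|x|\ge r\}}\varphi$. The next lemma says that the mass lives at scale $\ell$, but is not confined to any fixed multiple of that scale.

**Lemma 4.**

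*(a) For all $r>0$, $\ m(r)\le C(\ell/r)^2$.*

*(b) For every fixed $K\ge1$, $\ \liminf_{\varepsilon\to0}m(K\ell)>0$.*

*Proof.* (a) Let $K_0\ell\le r\le1/\varepsilon$. Take $f=f_0(x/r)$, where $f_0$ is a fixed smooth function with $0\le f_0\le1$, equal to $0$ on $[-\frac32,\frac32]$ and to $1$ outside $(-2,2)$. Then $fW_r$ is smooth near $\overline\Omega$. By Lemma 2, (5) and (8),
$$(L-\lambda)(fW_r)\ge f-C(\ell/r)^2\quad\text{in }\Omega .$$
Now (2) gives $m(2r)\le C(\ell/r)^2$. The remaining values of $r$ are covered by $m\le1$ and $m(1/\varepsilon)=0$.

(b) Let $A>0$ be a constant to be chosen. Take $0\le g\in C_c^\infty(-2K,2K)$ with $g(X)=\cosh(AX)$ on $[-K,K]$. Put $X=x/\ell$, $\chi=\chi_{2K\ell}$ and
$$\Phi=g(X)\chi(y)\in C_c^\infty(\Omega).$$
For $|t|\le\ell$, Taylor's formula gives
$$2g(X)-g(X+t/\ell)-g(X-t/\ell)=-g''(X)\,t^2/\ell^2+O_g(t^4/\ell^4).$$
By (4), the Taylor error and the range $|t|>\ell$ together contribute $O_g(\ell^{-\min\{\gamma,3\}})=o(\kappa(\ell))$ to the remainder in Lemma 2. Hence, uniformly in $\Omega$,
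$$\mathcal R=\kappa(\ell)\big(-b(y)g''(X)+o(1)\big),\qquad b(y)=\frac1{2\ell^2\kappa(\ell)}\int_{|t|\le\ell}t^2H_\chi(t,y)\,dt .$$
By (6), $H_\chi\ge0$, and $H_\chi(t,y)\ge c|t|^{-1-\gamma}$ for $|t|\ge1$ and $|y|\le1$. Together with (4), this gives $c\le b(y)\le C$ for $|y|\le 1$. Using (6) and $\lambda\ge\mu$, we obtain
$$\kappa(\ell)^{-1}(L-\lambda)\Phi\le CK^2g(X)-b(y)g''(X)+o(1)\quad\text{in }\Omega .$$

Choose $A$ so that $cA^2\ge CK^2+2$. For small $\varepsilon$, the right side is then at most $-1$ where $|X|\le K$, and at most a constant $C_K$ elsewhere. The equality case of (2) gives
$$0\le-(1-m(K\ell))+C_K\,m(K\ell).$$
Thus $m(K\ell)\ge(1+C_K)^{-1}$. ∎

## 4. The tail

We first compare values within one cross-section. Let
$$\varphi^*(x)=\int\varphi(x',y')\,(1+|x-x'|)^{-n-\alpha}\,dx'dy'\le1 .$$

**Lemma 5.** *For $(x,y)\in\Omega$ we have $\varphi(x,y)\le C\vartheta(y)\varphi^*(x)$. If also $\operatorname{dist}((x,y),\partial\Omega)\ge d$, where $0<d\le1$, then $\varphi(x,y)\ge c_d\,\varphi^*(x)$.*

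*Proof.* The set $\Omega$ lies in a half-space $H$ whose boundary is at distance $1-|y|$ from $z=(x,y)$. Hence $\varphi(z)\le e^\lambda P_1^H\varphi(z)$. The first bound follows from (1) and (7).

Since $L\varphi\ge0$ in $\Omega$, the Poisson formula gives, for $0<r<d$,
$$\varphi(z)\ge c\,r^\alpha\int_{|\zeta|>r}\varphi(z+\zeta)\,|\zeta|^{-n-\alpha}\,d\zeta .$$
Average over $r\in(0,d)$. The resulting kernel is
$$c\,d^{-1}\min\{d,|\zeta|\}^{1+\alpha}|\zeta|^{-n-\alpha}\ge c_d(1+|\zeta|)^{-n-\alpha}.$$
Since $|y-y'|\le2$ in $\Omega$, the second bound follows. ∎

Define
$$T(r)=(\varepsilon r)^{-2}r^{-n-\alpha},\qquad S(r)=\sup\Big\{\frac{\varphi(x,y)}{\vartheta(y)}:\ (x,y)\in\Omega,\ |x|\ge r\Big\},$$
with $\sup\emptyset=0$. By Lemma 5, $S\le C$. The function $T$ is the size of the tail.

**Lemma 6.** *After enlarging $K_0=K_0(n,s)$, the following hold for $r\ge K_0\ell$.*

*(a) If $0<\delta\le1$ and $\delta r\ge4$, then*
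$$S((1+\delta)r)\le C\,T(r)\Big(1+\delta^{-n-\alpha}\frac{\ell^2}{r^2}\Big)+C\delta^{-2}\frac{\ell^2}{r^2}\,S(r).$$

*(b) If $\varepsilon r\le\frac14$, then $\varphi(r,0)\ge c\,T(r)$.*

*Proof.* Fix a smooth $f_0$ with $0\le f_0\le1$, $f_0(0)=0$, and $f_0=1$ outside $(-1,1)$. Given $x_0$ and $\rho\ge2$, set
$$f(x)=f_0\Big(\frac{x-x_0}\rho\Big),\qquad v=\varphi\,\mathbf 1_{\{|x-x_0|<2\rho\}} .$$
In $\Omega\cap\{|x-x_0|<\rho\}$, the eigenvalue equation becomes
$$(L-\lambda)v=J,\qquad J(z)=c_n\int_{\{|x'-x_0|\ge2\rho\}}\frac{\varphi(z')}{|z-z'|^{n+\alpha}}\,dz'.\tag{9}$$

(a) Let $(x_0,y_0)\in\Omega$ with $|x_0|\ge(1+\delta)r$; in particular $r<1/\varepsilon$. Take $\rho=\delta r/2$ and $U=\Omega\cap\{|x-x_0|<\rho\}$.

The function $v$ is supported in $\{|x|\ge r\}$. So (8) gives $v\le AW_r$ on $\mathbb R^n$, with $A=C(\varepsilon r)^2S(r)$.

Splitting the integral in (9) at $|x'|=r/2$ and using Lemma 4(a), we get in $U$
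$$J\le Cr^{-n-\alpha}+C\rho^{-n-\alpha}m(r/2)\le J_0:=Cr^{-n-\alpha}\big(1+\delta^{-n-\alpha}\ell^2/r^2\big).$$
By Lemma 2, (5) and (8), we have $(L-\lambda)(fW_r)\ge-\eta$ in $U$, where $\eta=C\delta^{-2}\ell^2/r^2$. Therefore
$$u=AfW_r+(J_0+A\eta)W_r-v$$
satisfies $(L-\lambda)u\ge0$ in $U$. At each point outside $U$, either $v=0$ or $f=1$, so $u\ge0$ there.

Lemma 1 with $Z=W_r$ gives $u\ge0$. Since $f(x_0)=0$,
$$\varphi(x_0,y_0)\le(J_0+A\eta)W_r(y_0)\le C(J_0+A\eta)(\varepsilon r)^{-2}\vartheta(y_0).$$
This is (a).

(b) Take $x_0=r$, $\rho=r/4$ and $h^2=1-(2\varepsilon r)^2$. Then
$$U=(r-\rho,r+\rho)\times B_h\subset\Omega .$$
Let $w=w_{h,\mu}$, so that $w\asymp(\varepsilon r)^{-2}\vartheta(\cdot/h)$.

If $K_0$ is large, Lemma 4(a) gives $m(r/2)\le\frac12$. Keep only the region $|x'|<r/2$ in (9) and use $\lambda\ge\mu$. This yields
$$(L-\mu)v\ge J_1:=c\,r^{-n-\alpha}\quad\text{in }U.$$
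The function $(1-f)w$ vanishes outside $U$. For large $K_0$, Lemma 2 and (5) give
$$(L-\mu)\big((1-f)w\big)\le1+C\ell^2/r^2\le2\quad\text{in }U.$$
Apply Lemma 1 with $\beta=\mu$ and $Z=w_{h',\mu}$, for any $h'\in(h,1)$. We obtain $v\ge\frac12J_1(1-f)w$. Evaluating at $(r,0)$ proves (b). ∎

**Lemma 7.** *For every fixed $\theta\in(0,1)$ and all small $\varepsilon$,*
$$\varphi(x,y)\le C_\theta\,T(|x|)\,\vartheta(y)\qquad\text{for }(x,y)\in\Omega\text{ with }|x|\ge\theta/\varepsilon .$$

*Proof.* Let $N=2(n+2)$ and $r_j=2^{j-N}\theta/\varepsilon$ for $0\le j\le N$. Recall that $(\varepsilon\ell)^2\le\varepsilon^{1/2}$. For small $\varepsilon$, Lemma 6(a) with $\delta=1$ therefore gives
$$S(r_{j+1})\le C_\theta\,\varepsilon^{n+\alpha}+C_\theta\,\varepsilon^{1/2}S(r_j).$$
Starting from $S(r_0)\le C$, we obtain $S(\theta/\varepsilon)\le C_\theta\varepsilon^{n+\alpha}$ after $N$ steps. Finally, $T(|x|)\ge\varepsilon^{n+\alpha}$ when $|x|\le1/\varepsilon$. ∎

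## 5. Proof of Theorem A

Fix $\delta\in(0,\frac14)$ and put $\theta=\delta/2$. Let $\Lambda>C_\theta$ be a large constant depending on $\delta$ but not on $\varepsilon$. Consider the set of positions where $\varphi$ is much larger than its tail:
$$\Sigma=\{x>0:\ \varphi(x,y)\ge\Lambda T(x)\vartheta(y)\ \text{ for some }y\text{ with }(x,y)\in\Omega\}.$$
By Lemma 7, $\Sigma\subset(0,\theta/\varepsilon)$.

**Step 1: the crossover lies far outside the core scale.** We claim that $\Sigma$ is nonempty for small $\varepsilon$ and that $(\sup\Sigma)/\ell\to\infty$.

Otherwise there are $K\ge1$ and a sequence $\varepsilon\to0$ along which $\Sigma\subset(0,K\ell]$. Since $\varphi$ is even in $x$, (5) then gives
$$m(K\ell)\le C\Lambda\int_{\ell}^\infty T(x)\,dx\le C\Lambda\,\frac{\ell^{-\gamma}}{\kappa(\ell)}\longrightarrow0 .$$
This contradicts Lemma 4(b).

Choose $a\in\Sigma$ with $(1+\delta/3)a>\sup\Sigma$. Then $a/\ell\to\infty$ and $\varepsilon a<\delta/2$. Fix a unit vector $e\in\mathbb R^{n-1}$, and set
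$$P_0=(a,(1-\delta)e),\qquad P_1=(2a,0),\qquad P_\delta=(1-\delta)P_0+\delta P_1=\big((1+\delta)a,\ (1-\delta)^2e\big).$$

**Step 2: the endpoints.** The $1$-Lipschitz map $(x,y)\mapsto(\varepsilon x,y)$ takes $\Omega$ onto the unit ball. It takes $P_0$ to a point of norm at most $1-\delta/2$. Hence $P_0\in\Omega$ and $\operatorname{dist}(P_0,\partial\Omega)\ge\delta/2$.

Since $a\in\Sigma$, the first part of Lemma 5 gives $\varphi^*(a)\ge c\Lambda T(a)$. The second part then gives $\varphi(P_0)\ge c_\delta\Lambda T(a)$, where $c_\delta$ does not depend on $\Lambda$. Taking $\Lambda\ge1/c_\delta$ from the outset, we have
$$\varphi(P_0)\ge T(a).$$
Since $2\varepsilon a\le\frac14$ and $a/\ell\to\infty$, Lemma 6(b) gives
$$\varphi(P_1)\ge cT(2a)\ge c\,T(a).$$

**Step 3: the intermediate point.** Let $r=(1+\delta/3)a$. Since $r>\sup\Sigma$ and $T$ is decreasing, $S(r)\le\Lambda T(a)$.

Apply Lemma 6(a) with $\delta/3$ in place of $\delta$, noting that $(1+\delta/3)^2\le1+\delta$. For small $\varepsilon$ we get
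$$S((1+\delta)a)\le CT(a)\Big(1+\big(\delta^{-n-\alpha}+\Lambda\delta^{-2}\big)\frac{\ell^2}{a^2}\Big)\le2C\,T(a).$$
The constant $C$ is independent of $\delta$ and $\Lambda$. Since $\vartheta((1-\delta)^2e)\le(4\delta)^s$, it follows that
$$\varphi(P_\delta)\le C\delta^s\,T(a).$$

Steps 2 and 3 give $\limsup_{\varepsilon\to0}q(E_\varepsilon)\le C\delta^s$, with $C=C(n,s)$. Letting $\delta\to0$ proves Theorem A. ∎

**Corollary 8.** *There is $s_0<\frac12$ such that, for every $s\in(s_0,1)$, some planar ellipse has a ground state that is not unimodal.*

*Proof.* Theorem A covers $s\ge\frac12$. Fix an ellipse whose ground state $u$ for $s=\frac12$ is not unimodal. Suppose that its $L^2$-normalized ground states $u_j$ are unimodal along some sequence $s_j\uparrow\frac12$.

Testing the forms $\int|\xi|^{2s_j}|\hat v|^2$ with $v=u$ shows that the upper limit of the eigenvalues is at most the eigenvalue for $s=\frac12$. So $(u_j)$ is eventually bounded in $H^{1/4}$, and a subsequence converges in $L^2$ and almost everywhere. By Fatou's lemma and uniqueness, its limit is $u$.

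For each fixed $t$, the quasi-concavity inequality passes to the limit for almost every pair of endpoints. By continuity of $u$, it holds for every pair. This is a contradiction. ∎

## 6. Proof of Theorem B

Now $n\ge1$ and $s\in(0,1)$ are arbitrary. Brascamp and Lieb apply Prékopa's theorem [P], that marginals of log-concave functions are log-concave, to products of Gaussian kernels. Stable kernels are not log-concave. We approximate the jump kernel by a mixture of Gaussians and treat the logarithms of the variances as additional variables.

Such mixtures were used by Eskenazis, Nayar and Tkocz [ENT] to extend the B-inequality. For related uses of Gaussian inequalities in the case $s=1$, see [FP].

The next lemma is a multi-parameter Gaussian form of a principle of Cordero-Erausquin and Eskenazis [CE]. Its proof follows the $L^2$ method of Cordero-Erausquin, Fradelizi and Maurey [CFM].

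**Lemma 9.** *Let $\mathcal C\subset\mathbb R\times\mathbb R^d$ be nonempty, closed, convex, and invariant under $(t,z)\mapsto(t,-z)$. Then*
$$F(t,\tau)=\int_{\mathbb R^d}\mathbf 1_{\mathcal C}(t,z)\exp\Big(-\frac12\sum_{i=1}^de^{-2\tau_i}z_i^2\Big)dz$$
*is log-concave on $\mathbb R\times\mathbb R^d$.*

*Proof.* Let $V_j$ be the radial mollification of $j\operatorname{dist}(\cdot,\mathcal C)$ at scale $j^{-2}$. Then $e^{-V_j}\to\mathbf 1_{\mathcal C}$ pointwise and boundedly. So we may replace $\mathbf 1_{\mathcal C}$ by $e^{-V}$, where $V\ge0$ is smooth, convex and even in $z$, with bounded derivatives of every positive order.

Restrict to a line in $(t,\tau)$-space, parametrized by $\theta$, and rescale the coordinates $z_i$. It then suffices to show that $\Psi''(0)\ge0$, where
$$\Psi(\theta)=-\log\int e^{-U(\theta,z)}dz,\qquad U(\theta,z)=V(\theta,z)+\frac12\sum_ie^{-2a_i\theta}z_i^2,$$
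and $V$ has the same properties as before.

Evaluate everything at $\theta=0$. Let $\mathbb E$ denote expectation for the probability density proportional to $e^{-U}$. Let $A=\operatorname{diag}(a_i)$ and $\mathcal L=\Delta-\nabla U\cdot\nabla$, with derivatives taken in $z$. Then
$$\Psi''(0)=\mathbb E\,U_{\theta\theta}-\mathbb E\,g^2,\qquad g=U_\theta-\mathbb E\,U_\theta .$$

The space $\mathcal L(C_c^\infty)$ is dense among the mean-zero functions of $L^2(e^{-U})$ [CFM]. Since $g$ and $U$ are even, $g$ is a limit of functions $\mathcal Lu$ with $u\in C_c^\infty$ even. It is therefore enough to prove, for such $u$, that
$$I:=\mathbb E\big[U_{\theta\theta}-2g\,\mathcal Lu+(\mathcal Lu)^2\big]\ge0 .$$

Integration by parts gives
$$\mathbb E[g\,\mathcal Lu]=-\mathbb E[\nabla g\cdot\nabla u],\qquad \mathbb E(\mathcal Lu)^2=\mathbb E\big[\|D^2u\|_{HS}^2+D^2U(\nabla u,\nabla u)\big].$$
Here $U_{\theta\theta}=V_{\theta\theta}+2|Az|^2$, $\ \nabla g=\nabla V_\theta-2Az$, and $D^2U=D^2V+\mathrm{Id}$. Therefore
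$$\begin{aligned}I={}&\mathbb E\big[V_{\theta\theta}+2\nabla V_\theta\cdot\nabla u+D^2V(\nabla u,\nabla u)\big]\\&+\mathbb E\big[2|Az|^2-4Az\cdot\nabla u+|\nabla u|^2+\|D^2u\|_{HS}^2\big].\end{aligned}$$

The first expectation is nonnegative because $V$ is jointly convex. Since $D^2U\ge\mathrm{Id}$, the Poincaré inequality $\operatorname{Var}f\le\mathbb E|\nabla f|^2$ holds [BL]. Each $\partial_iu$ is odd and so has mean zero. Hence $\mathbb E\|D^2u\|_{HS}^2\ge\mathbb E|\nabla u|^2$, and
$$I\ge2\,\mathbb E|Az-\nabla u|^2\ge0 .\qquad∎$$

Translate $D_0$ and $D_1$ so that they are symmetric about the origin, and put $D_t=(1-t)D_0+tD_1$. For $\delta>0$ define
$$k_\delta(\zeta)=(\delta^2+|\zeta|^2)^{-\frac{n+\alpha}2}=c\int_{\mathbb R}\exp\Big(-\tfrac12e^{-2\tau}|\zeta|^2\Big)\exp\Big(-\tfrac12\delta^2e^{-2\tau}-(n+\alpha)\tau\Big)d\tau .\tag{10}$$
The identity is the Gamma integral. The second exponential factor is log-concave in $\tau$.

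Let $Q_{\delta,D}$ be the compact self-adjoint operator on $L^2(D)$ with kernel $k_\delta(z-z')$, and let $\nu_\delta(D)$ be its norm.

**Step 1: $t\mapsto\nu_\delta(D_t)$ is log-concave.** For $N\ge1$, the set
$$\mathcal C=\{(t,\zeta_1,\dots,\zeta_N):\ 0\le t\le1,\ \ \zeta_1+\dots+\zeta_j\in\overline{D_t}\ \text{ for }1\le j\le N\}$$
satisfies the hypotheses of Lemma 9. Apply the lemma with one parameter $\tau_j$ for each block $\zeta_j\in\mathbb R^n$. Multiply by the log-concave weights in (10) and integrate out the $\tau_j$. By Prékopa's theorem,
$$t\longmapsto\int\mathbf 1_{\mathcal C}(t,\zeta)\prod_{j=1}^Nk_\delta(\zeta_j)\,d\zeta=(Q_{\delta,D_t}^N1)(0)$$
is log-concave on $[0,1]$.

The kernel is continuous and lies between positive constants on $D_t\times D_t$. So $\nu_\delta(D_t)$ is an eigenvalue with a continuous eigenfunction lying between positive constants. Comparing $1$ with this eigenfunction gives
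$$\big((Q^N_{\delta,D_t}1)(0)\big)^{1/N}\to\nu_\delta(D_t)\qquad(N\to\infty).$$
Log-concavity passes to the limit.

**Step 2: removing $\delta$.** Put $M_\delta=\int k_\delta=\delta^{-\alpha}M_1$. For $u\in L^2(D)$, extended by zero, define
$$\mathcal E_\delta(u)=\frac{c_n}2\iint(u(z)-u(z'))^2k_\delta(z-z')\,dz\,dz'=c_n\big(M_\delta\|u\|_2^2-\langle u,Q_{\delta,D}u\rangle\big).$$
Its minimum on the unit sphere of $L^2(D)$ is $\lambda_\delta(D)=c_n(M_\delta-\nu_\delta(D))$. As $\delta\downarrow0$, the forms $\mathcal E_\delta$ increase to $\mathcal E$. Hence $\lambda_\delta(D)$ increases to a limit $\lambda_*\le\lambda(D)$.

Let $u$ be a weak limit of normalized minimizers $u_\delta$ along a sequence $\delta\to0$. For fixed $\eta$ and $\delta<\eta$ we have $\mathcal E_\eta(u_\delta)\le\lambda_*$. Since $Q_{\eta,D}$ is compact, passing to the limit gives
$$c_nM_\eta\big(1-\|u\|_2^2\big)+\mathcal E_\eta(u)\le\lambda_* .$$
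Letting $\eta\to0$ shows that $\|u\|_2=1$ and $\mathcal E(u)\le\lambda_*$. Thus $\lambda_*=\lambda(D)$.

By Step 1, the function
$$t\longmapsto-c_nM_\delta\log\frac{\nu_\delta(D_t)}{M_\delta}=-c_nM_\delta\log\Big(1-\frac{\lambda_\delta(D_t)}{c_nM_\delta}\Big)$$
is convex. It converges pointwise to $\lambda(D_t)$ as $\delta\to0$. Hence $t\mapsto\lambda(D_t)$ is convex.

**Step 3: scaling.** Put $r_i=\lambda(D_i)^{-1/\alpha}$ for $i=0,1$, and $r=(1-t)r_0+tr_1$. The sets $D_i/r_i$ have eigenvalue $1$, and
$$\frac{D_t}{r}=\frac{(1-t)r_0}{r}\,\frac{D_0}{r_0}+\frac{tr_1}{r}\,\frac{D_1}{r_1}.$$
The convexity from Step 2 gives $r^\alpha\lambda(D_t)=\lambda(D_t/r)\le1$. This is Theorem B. ∎
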